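\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\T}{{\bf T}}
\newcommand{\E}{{\cal E}}
\newcommand{\av}[1]{[\![#1]\!]}

\title{Three-body anomalous dimension and NNLO threshold expansion for the
production of any number of heavy particles at hadron colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We extend the factorization of soft and Coulomb gluons from pairs to $N$ heavy
particles of arbitrary masses and colour representations, and derive all
threshold-enhanced ${\cal O}(\alpha_s^2)$ corrections to their total $S$-wave
production cross section. With three or more coloured heavy particles the
two-loop anomalous dimension of the production operator acquires a three-body
term, which we compute in closed form. Because of operator mixing, the
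$\alpha_s^2\ln\beta$ term then depends on the second derivatives of the Born
amplitude at threshold. We also deduce from known results the three-loop soft
anomalous dimension for every colour channel. It violates Casimir scaling.
\end{abstract}

\section{Introduction}

Close to threshold, the partonic cross section for $pp'\to H_1\ldots H_N+X$
receives corrections
\begin{equation}
[\alpha_s\ln^2\beta]^n\,(\alpha_s/\beta)^k,\qquad
\beta^2=1-M^2/\hat s,\qquad M=\textstyle\sum_I m_I ,
\end{equation}
from soft radiation and Coulomb exchange. For $N=2$, Beneke, Falgari and Schwinn
showed that the two effects factorize, diagonalized the soft function and found
its two-loop anomalous dimension~\cite{BFS1,BFSproc,BFS2} (see also~\cite{CMS}).
The enhanced terms at next-to-next-to-leading order (NNLO) were obtained
in~\cite{BCFMS}, completed by an annihilation term in~\cite{BCF}, and extended
to unequal masses in~\cite{BPSW}. A partial N$^3$LO result exists for top
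pairs~\cite{PS}, with the three-loop soft anomalous dimension among its unknowns.

Less is known for more than two coloured particles. Four-top production has been
resummed at NLL$'$ at absolute threshold~\cite{4top1} and at NNLL at fixed
invariant mass~\cite{4top2}, but Coulomb exchange enters there only at one loop.
The anomalous dimensions for generic velocities~\cite{FNPY,QXYY} do not supply
the missing terms, since the threshold limit does not commute with the removal
of the regulator.

In this article we determine the enhanced NNLO terms for every $N$. We write
\begin{equation}
\hat\sigma=\hat\sigma^{(0)}\big[1+a_s\sigma^{(1)}+a_s^2\sigma^{(2)}+\ldots\big],
\qquad a_s=\frac{\alpha_s(\mu)}{4\pi},
\end{equation}
and find all terms $1/\beta^2$, $(1/\beta)\ln^{2,1,0}\beta$ and
$\ln^{4,3,2,1}\beta$ in $\sigma^{(2)}$. The result is (\ref{final}). Its new
ingredients are the second Coulomb correction (\ref{Q}) and the anomalous
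dimension (\ref{Delta}). We assume stable particles with fixed ratios of pole
masses, and a Born amplitude that is analytic and non-zero at threshold, so that
\begin{equation}
\hat\sigma^{(0)}\propto E^{\nu-1},\qquad \nu=\tfrac32(N-1),\qquad
E=\sqrt{\hat s}-M\simeq\tfrac12M\beta^2 .
\end{equation}
Some of the particles may be colourless, as in $t\bar tH$ or $t\bar ttW$
production. We use the threshold expansion~\cite{BS} and the effective theory
of~\cite{BFS1,BFS2}. As there, ``soft'' refers to momenta of order $M\beta^2$.

\section{Factorization of soft and Coulomb gluons for $N$ particles}
\label{sec:fact}

Let $A(\vec p_1,\ldots,\vec p_N)$ be the hard amplitude in the centre-of-mass
frame, divided by $\prod_I\sqrt{2E_I}$. It is a vector in colour and spin space,
(anti)symmetrized for identical particles, and we regard it as the wave function
of a state $|A\rangle$. Its $\overline{\rm MS}$ value at threshold is
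$A_0+a_sA_1+\ldots$. The heavy particles evolve with
\begin{equation}
H=H_0+\sum_{I<J}\frac{\alpha_sD_{IJ}}{r_{IJ}}+\delta H,\qquad
H_0=\sum_I\frac{\vec p_I^{\;2}}{2m_I},\qquad D_{IJ}=\T_I\cdot\T_J ,
\end{equation}
where $\delta H$ collects the corrections specified below. Reduced masses are
denoted by $m_{IJ}$. For $N\geq3$ the $D_{IJ}$ in general do not commute.

This does not obstruct the decoupling of soft gluons. At leading power the soft
field couples through $A^0_s(x^0)\cdot\sum_I\T_I$. Following~\cite{BFS1} we
remove this coupling by $\psi_I(x)=S_v^{(R_I)}(x^0)\,\psi_I^{(0)}(x)$, where
$S_v$ is a time-like Wilson line. At given time this is the same colour rotation
for all particles, and it leaves every instantaneous colour-invariant potential
unchanged. The incoming partons, in representations $r$ and $r'$, are decoupled
by light-like Wilson lines as for $N=2$. The soft and heavy sectors then
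communicate only by sharing the energy $E$, and the Laplace transform is a
product,
\begin{equation}
\int_0^\infty\! dE\,e^{-Et}\,\hat\sigma\;\propto\;
\sum_{i,i'}\tilde W_{i'i}(\rho)\,\langle A_{i'}|e^{-tH}|A_i\rangle,
\qquad \rho=2\ln\frac{2}{e^{\gamma_E}\mu t}.
\label{fact}
\end{equation}
Here $i,i'$ label colour channels and $\tilde W$ is the soft function.

Power corrections must be examined, because each Coulomb exchange brings a
factor $1/\beta$. Suppose first that at least one power of $\alpha_s$ in an NNLO
term comes from a hard, soft or collinear loop. There is then at most one
Coulomb exchange, and only ${\cal O}(\beta)$ corrections could matter. Those in
the collinear sector vanish by an argument that involves only the incoming
partons~\cite{BFS2}. The others are the term of $A$ linear in the momenta and
the dipole coupling $\sum_Ig_s\,\vec x_I\cdot\vec E^a_s\,\T^a_I$. Both are odd
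under $\vec x_I\to-\vec x_I$ at fixed spins and soft fields, while $A_0$, $A_1$
and the leading Hamiltonian are even. A single insertion therefore vanishes in
the total cross section.

The remaining NNLO terms are purely non-relativistic. They are contained in
(\ref{fact}) with $\tilde W=1$, provided that we keep $H$ \emph{and the tree
amplitude} through relative order $\beta^2$.

\section{All-order colour structure of the leading soft function}

Decompose the final-state colour space as
$R_1\otimes\cdots\otimes R_N=\bigoplus_RR\otimes{\cal M}_R$, where ${\cal M}_R$
is the multiplicity space of the irreducible representation $R$. The $N$ Wilson
lines represent a single group element and act as $S_v^{(R)}\otimes1$. By
Schur's lemma, $H$ acts trivially on the factor $R$. Colour conservation gives
$A=\sum_iC_i\otimes A_i$. The $C_i$ are orthonormal Clebsch--Gordan maps from
$r\otimes r'$ to its irreducible components $R_i$, and $A_i$ carries the
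${\cal M}_{R_i}$ and spin indices.

It follows that $\tilde W_{i'i}$ vanishes unless $R_i\simeq R_{i'}$, and that it
does not depend on $N$ or on ${\cal M}_R$. It is the $2\to1$ soft function
of~\cite{BFS1}. For incoming quarks and gluons the only repeated representation
is the octet in $8\otimes8$, where Bose symmetry forbids $8_S$--$8_A$ mixing.
Hence $\tilde W_{i'i}=\delta_{i'i}\tilde W_i$ to all orders, in agreement with
the one- and two-loop findings of~\cite{4top1,4top2}. The Coulomb problem, in
contrast, remains a matrix problem on ${\cal M}_R$. For $t\bar tt\bar t$ it
couples two singlet channels and, separately, four octet channels. From now on
we fix $i$ and omit it where possible.

\section{Three-loop soft anomalous dimension}

With $C=C_r+C_{r'}$, the soft function obeys
\begin{equation}
\frac{d\ln\tilde W_i}{d\ln\mu}=-C\,(\gamma_{\rm cusp}\,\rho+2\gamma_s)
-2\gamma_{H,i}
\label{rge}
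\end{equation}
through three loops. The quantities
$\gamma_{\rm cusp}=4a_s+\Gamma_1a_s^2+\ldots$ and
$\gamma_s=\gamma_{s,1}a_s^2+\ldots$ are those of the Drell--Yan
process~\cite{BNX},
\begin{equation}
\Gamma_1=\Big(\frac{268}{9}-\frac{4\pi^2}{3}\Big)C_A-\frac{80}{9}T_Fn_l,\quad
\gamma_{s,1}=\Big(14\zeta_3+\frac{11\pi^2}{18}-\frac{404}{27}\Big)C_A
+\Big(\frac{112}{27}-\frac{2\pi^2}{9}\Big)T_Fn_l .
\end{equation}
Scale independence of the $2\to1$ cross section identifies $\gamma_{H,i}$ with
the real part of the anomalous dimension of the $2\to1$ amplitude, after the
cusp logarithm and the two massless single-particle terms are
removed~\cite{BFS1}.

No new loop calculation is needed to obtain it at three loops. Liu and
Schalch~\cite{LS} have shown that for two massless partons and a massive one
this remainder is
\begin{equation}
\gamma_{H,i}=C_R\,\big(-2a_s+\gamma_1a_s^2+\gamma_2a_s^3\big)
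+2a_s^3\,{\cal F}(z)\,\tau_i,\qquad
\tau=\tfrac12f^{ade}f^{bce}\,\T_r^a\T_{r'}^b\{\T_R^c,\T_R^d\},
\label{gH}
\end{equation}
with $z=v^2\,n\cdot\bar n/(2\,v\cdot n\;v\cdot\bar n)$. The coefficients of the
first term are those of the heavy-quark anomalous dimension~\cite{BLS},
\begin{align}
\gamma_1={}&C_A\Big(\frac{2\pi^2}{3}-\frac{98}{9}-4\zeta_3\Big)
+\frac{40}{9}T_Fn_l,\nonumber\\
\gamma_2={}&C_A^2\Big(36\zeta_5-\frac{4\pi^2\zeta_3}{3}-\frac{22\pi^4}{45}
-\frac{740\zeta_3}{9}+\frac{304\pi^2}{27}-\frac{343}{9}\Big)
+\frac{32}{27}T_F^2n_l^2\nonumber\\
&+C_AT_Fn_l\Big(\frac{496\zeta_3}{9}-\frac{80\pi^2}{27}+\frac{356}{27}\Big)
+C_FT_Fn_l\Big(\frac{110}{3}-32\zeta_3\Big).
\end{align}
In terms of harmonic polylogarithms of argument $\sqrt z$, the function of
\cite{LS}, recently confirmed in~\cite{QXYY}, is
\begin{align}
{\cal F}={}&128\,[H_{-1,0,0,0}-H_{1,0,0,0}]
+128(\zeta_2+\zeta_3)[H_{1,0}-H_{-1,0}]+48(2\zeta_2\zeta_3+\zeta_5)\nonumber\\
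&+128\zeta_2[H_{-2,0}-H_{2,0}+H_{-1,0,0}-H_{1,0,0}]\nonumber\\
&+256\,[H_{2,0,0,0}-H_{-2,0,0,0}+H_{1,0,0,0,0}-H_{-1,0,0,0,0}]\nonumber\\
&+128\,[H_{-1,1,0,0}+H_{1,-1,0,0}]+96\zeta_3[H_{-1}-H_1]\nonumber\\
&+256\,[H_{1,2,0,0}+H_{-1,-2,0,0}-H_{-1,2,0,0}-H_{1,-2,0,0}]
+96\zeta_4[H_{-1}-H_1].
\end{align}
Threshold production corresponds to $z=1$. There the first three lines are
ordinary zeta values and sum to $64\zeta_2\zeta_3-144\zeta_4$. In each of the
last two lines the divergence $\ln(1-z)$ cancels. The fifth line equals
$32H_{1,2,0,0}(z)-96\zeta_4H_1(z)$. Interchanging the order of integration, and
integrating by parts in the fourth line, gives the limits
\[
224\zeta_3\ln2-128\int_0^1\frac{dy}{y}\ln y\ln(1-y)\ln(1+y),\qquad
16\int_0^1dy\,\frac{\ln^2y}{1-y}\,[{\rm Li}_2(y)-\zeta_2].
\]
These are standard Euler sums, equal to
$216\zeta_4-256\,{\rm Li}_4(\frac12)+\frac{32}{3}\ln^22\,(\pi^2-\ln^22)$ and
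$64\zeta_2\zeta_3-176\zeta_5$. Thus
\begin{equation}
{\cal F}(1)=128\zeta_2\zeta_3-176\zeta_5+72\zeta_4-256\,{\rm Li}_4(\tfrac12)
+\frac{32}{3}\ln^22\,(\pi^2-\ln^22)\approx64.17 .
\end{equation}

For the colour factor let $\Sigma^{ab}=\frac12\{\T^a,\T^b\}$,
$d^a=d^{abc}\Sigma^{bc}$ and $D=\T_r\cdot\T_{r'}=(C_R-C)/2$. Colour conservation
gives $\tau=-f^{ade}f^{bce}\Sigma_r^{ab}\Sigma_{r'}^{cd}-C_A^2D/8$~\cite{LS}. In
SU(3) the tensor $f^{ade}f^{bce}$ has eigenvalues $3,\frac32,-1$ on the
components $1,8,27$ of a symmetric tensor. The singlet and octet parts of
$\Sigma_r^{ab}\Sigma_{r'}^{ab}=D^2+\frac34D$ are $C_rC_{r'}/8$ and
$\frac35\,d_r\cdot d_{r'}$. Therefore
$\tau=D^2-\frac38D-\frac12C_rC_{r'}-\frac32\,d_r\cdot d_{r'}$, with the
following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc|ccc|ccccc}
&\multicolumn{2}{c|}{q\bar q}&\multicolumn{2}{c|}{qq}&\multicolumn{3}{c|}{qg}
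&\multicolumn{5}{c}{gg}\\
i&1&8&\bar3&6&3&\bar6&15&1&8_S&8_A&10,\overline{10}&27\\\hline
d_r\cdot d_{r'}&\frac{25}{27}&-\frac{25}{216}&-\frac{25}{54}&\frac{25}{108}
&\frac{25}{24}&-\frac{25}{24}&\frac{5}{24}
&\frac{15}{4}&-\frac98&\frac{15}{8}&-\frac32&\frac34\\
\tau_i&0&-\frac34&\frac12&-\frac54&-\frac34&0&-\frac94&0&0&-\frac92&-\frac94&-5
\end{array}
\]
Casimir scaling thus ends at two loops. For $n_l=5$ the three-loop coefficient
of $\gamma_{H,i}$ is about $-269$ for $gg\to8_S$ and $-365$ for $q\bar q\to8$.
This fixes one of the unknowns of~\cite{PS}. A complete N$^3$LO threshold
expansion also needs third-order non-relativistic corrections, which we do not
compute.

At NNLO it suffices to integrate (\ref{rge}) with the one-loop boundary value
of~\cite{BFS1}. For $\tilde W=1+a_sw_1+a_s^2w_2$ this gives, up to a constant in
$w_2$,
\begin{align}
w_1&=C\Big(\rho^2+\frac{\pi^2}{6}\Big)-2C_R(\rho-2),\label{w}\\
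w_2&=\frac{w_1^2}{2}+\frac{C\Gamma_1}{4}\rho^2+(C\gamma_{s,1}+C_R\gamma_1)\rho
-\beta_0\Big[C\Big(\frac{\rho^3}{3}+\frac{\pi^2\rho}{6}\Big)
-C_R(\rho^2-4\rho)\Big],\nonumber
\end{align}
where $\beta_0=\frac{11}{3}C_A-\frac43T_Fn_l$.

\section{Multi-particle Coulomb corrections}

The $N$-body Coulomb Green function is not known in closed form, but its
expansion is simple in the variable $t$. A constant $A$ is a state localized at
the origin. The expansion of $\langle A|e^{-tH}|A\rangle$, divided by its free
value, is then a time-ordered average over Gaussian paths that leave the origin
at time $0$ and return at time $t$. Their covariance is
\begin{equation}
\overline{x_I^j(t_1)\,x_J^l(t_2)}=\delta_{IJ}\delta^{jl}\,
\frac{t_2(t-t_1)}{m_I\,t},\qquad t_2\leq t_1 .
\label{cov}
\end{equation}

A component of $\vec r_{IJ}(t_1)$ has variance
$\varsigma^2=t_1(t-t_1)/(m_{IJ}t)$, so that
$\overline{1/r}=\sqrt{2/\pi}/\varsigma$ and
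$\overline{(\ln r^2)/r}=(\ln2\varsigma^2-\gamma_E)\,\overline{1/r}$. At one loop
the Coulomb potential is multiplied by
$1+a_s[a_1+2\beta_0\ln(e^{\gamma_E}\mu r)]$, with
$a_1=\frac{31}{9}C_A-\frac{20}{9}T_Fn_l$. Integration over $t_1$ gives for a
single insertion
\begin{equation}
-\alpha_s\sum_{I<J}\sqrt{2\pi m_{IJ}t}\;D_{IJ}
\Big[1+a_s\Big(a_1+\beta_0\ln\frac{e^{\gamma_E}\mu^2t}{8m_{IJ}}\Big)\Big].
\label{C1}
\end{equation}

For two insertions we use $1/r=(2/\sqrt\pi)\int_0^\infty du\,e^{-u^2r^2}$. Two
Gaussian vectors of unit variance and correlation $\varrho$ then have
\begin{equation}
\overline{\Big(\frac{1}{r\,r'}\Big)}=\frac4\pi\int_0^\infty\!\!\!\int_0^\infty
\frac{du\,du'}{[(1+2u^2)(1+2u'^2)-4\varrho^2u^2u'^2]^{3/2}}
=\frac2\pi\,\frac{\arcsin\varrho}{\varrho}.
\end{equation}
Put $t_n/(t-t_n)=e^{2y_n}$. By (\ref{cov}) the separations of two pairs $P,P'$
have $|\varrho|=s\,e^{-(y_1-y_2)}$. Here $s=1$ if the pairs coincide, $s=0$ if
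they are disjoint, and
\begin{equation}
s=\sin\theta=\frac{\sqrt{m_{IK}m_{JK}}}{m_K},\qquad c=\cos\theta
\label{theta}
\end{equation}
if $P=(IK)$ and $P'=(JK)$. With
$dt_n/\sqrt{t_n(t-t_n)}=dy_n/\cosh y_n$ and
$\int dy_2/[\cosh y_2\cosh(y_2+y)]=2y/\sinh y$, the double insertion becomes
$\pi\alpha_s^2\,t\,Q$, where
\begin{equation}
Q=\sum_{P,P'}\sqrt{m_Pm_{P'}}\;\Phi(s)\,D_PD_{P'},\qquad
\Phi(s)=\frac{4}{\pi^2}\int_0^\infty\!dy\,\frac{y}{\sinh y}\,
\frac{\arcsin(se^{-y})}{se^{-y}} .
\label{Q}
\end{equation}
One has $\Phi(0)=1$. The case $s=1$ is the two-body problem, for which the
Sommerfeld factor gives $\Phi(1)=\pi/3$. Overlapping pairs of equal-mass
particles have $\Phi(\frac12)\approx1.008$.

\section{Two-loop anomalous dimension of the $N$-particle production operator}

It remains to find the logarithm in the non-relativistic terms of order
$\alpha_s^2\beta^0$. We work in Coulomb gauge. Apart from the one-loop
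correction to the Coulomb potential,
\begin{equation}
\delta H=-\sum_I\frac{\vec p_I^{\;4}}{8m_I^3}
+\sum_{I<J}\bigg[V^\perp_{IJ}+V^{\rm spin}_{IJ}
+\frac{\pi\alpha_s\kappa_{IJ}}{m_{IJ}^2}\,\delta^{3}(\vec r_{IJ})
+\frac{\alpha_s^2C_AD_{IJ}}{4m_{IJ}r_{IJ}^2}\bigg]+V_3 .
\label{dH}
\end{equation}
The two-body part is the Breit--Pauli interaction~\cite{Bethe} together with
annihilation and the non-abelian $1/m$ potential. For a single pair it is
unitarily equivalent to the potential of~\cite{BPSW}. At momentum transfer
$\vec q$, transverse exchange gives
$V^\perp_{IJ}=-4\pi\alpha_sD_{IJ}\,\vec p_{I\perp}\cdot\vec p_{J\perp}/(m_Im_Jq^2)$,
where $\perp$ means orthogonal to $\vec q$. The term $V^{\rm spin}$ contains the
spin tensors of rank one and two. For minimally coupled particles of spin
$S_I=0$ or $\frac12$ the contact term is
\begin{equation}
\kappa_{IJ}=-m_{IJ}^2D_{IJ}\bigg[\frac{S_I}{m_I^2}+\frac{S_J}{m_J^2}
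+\frac83\,\frac{\vec S_I\cdot\vec S_J}{m_Im_J}\bigg]+\kappa_{IJ}^{\rm ann}.
\label{kappa}
\end{equation}
For a quark and its antiquark, $\kappa^{\rm ann}$ is $\frac14$ times the
projector on the colour-octet spin-triplet state. See~\cite{BPSW} for
sparticles. The calculation below holds for any colour-invariant $\kappa_{IJ}$.

The three-body potential $V_3$ is needed at order $\alpha_s^2/m$, where it comes
from tree graphs joining three heavy lines. There is no vertex of three Coulomb
gluons, and each transverse vertex on a heavy line costs a factor $1/m$. This
leaves one graph, in which a transverse gluon from $K$ ends on the Coulomb line
between $I$ and $J$:
\begin{equation}
V_3\propto\alpha_s^2f^{abc}\T_I^a\T_J^b\T_K^c\,
\frac{(\vec q_I-\vec q_J)\cdot\vec\jmath_{K\perp}}{q_I^2\,q_J^2\,q_K^2},\qquad
\vec\jmath_K=\frac{\vec p_K+\vec p_K^{\,\prime}}{2m_K}
+\frac{i\vec S_K\times\vec q_K}{m_K}.
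\end{equation}
Its normalization will not be needed.

\paragraph{Reduction to vertex graphs.}
In $3-2\epsilon$ dimensions the terms in question scale as $t^{2\epsilon}$
relative to the Born term. Their $\ln t$ is therefore fixed by their pole, which
is ultraviolet because $t$ regulates the infrared. One-loop subgraphs built from
tree potentials have no poles: their integrands are rational, and a rational
function homogeneous of degree $-3$ is odd. As in the two-body
case~\cite{LMR}, the pole comes from the ${\cal O}(\alpha_s^2)$ correction to one
of the two production vertices. With two Coulomb exchanges and constant $A$ this
correction has degree of divergence $-2$. It becomes logarithmically divergent
with one insertion of (\ref{dH}), or with the quadratic term of the tree
amplitude.

We may thus set all outgoing momenta to zero. Each intermediate state supplies a
factor $-1/H_0$. We restrict the momentum $\vec q_1$ that is exchanged last to
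$q_1>\lambda$. The other loop integral is then infrared finite, and its power
divergences vanish in dimensional regularization. The vertex correction takes
the form
\begin{equation}
\alpha_s^2\,\Delta\,L,\qquad
L=\int_\lambda^\infty\frac{dq_1}{q_1}\Big(\frac{\mu}{q_1}\Big)^{4\epsilon}
=\frac{1}{4\epsilon}+\ln\frac\mu\lambda+\ldots,
\end{equation}
with a colour and spin vector $\Delta$. The pole cancels against the hard
amplitude, so that $dA/d\ln\mu$ contains the term $-\alpha_s^2\Delta$. The two
vertices together add
\begin{equation}
\alpha_s^2\,g\,\ln(Mt),\qquad
g={\rm Re}\,(A_0^\dagger\Delta)/A_0^\dagger A_0,
\label{g}
\end{equation}
to the normalized correlator.

The vertex integrals are rotationally invariant. Hence $V^{\rm spin}$ and the
spin part of $V_3$ drop out, and the quadratic term of $A$ can be averaged over
rotations of the momenta. The rest of $V_3$ drops out as well, because the
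convection current is parallel to $\vec q_K$ when $\vec p_K^{\,\prime}=0$. Two
exchanges in disjoint pairs commute. Their two orderings combine as
$1/[E_1(E_1+E_2)]+1/[E_2(E_1+E_2)]=1/(E_1E_2)$ into products of one-loop
integrals, which have no pole. Two classes of graphs remain.

\paragraph{One pair.}
A correction to the two-rung ladder is a factor $X$ in
\[
(8\pi\alpha_sm_{IJ}D_{IJ})^2\int\frac{d^3q_1\,d^3q_2}{(2\pi)^6}\,
\frac{X}{q_1^4\,(\vec q_2-\vec q_1)^2\,q_2^2}.
\]
The $\vec q_2$ integral of $X/[(\vec q_2-\vec q_1)^2q_2^2]$ equals $q_1/8$ for
$X=q_1^2$. It equals $q_1/16$ for $X=q_{1\perp}^2$, where $\perp$ refers to
$\vec q_2-\vec q_1$. It vanishes for $X=q_2^2$ and $X=(\vec q_2-\vec q_1)^2$,
which disposes of the quadratic term of $A$ and of a contact term on the first
rung.

Let $\eta_{IJ}=m_{IJ}/(m_I+m_J)$. The kinetic correction has
$X=(1-3\eta_{IJ})(q_1^2+q_2^2)/(4m_{IJ}^2)$. Transverse exchange acts only on the
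first rung and has $X=q_{1\perp}^2/(m_Im_J)$. A contact term on the last rung
has $X=q_1^2/(4m_{IJ}^2)$, with one $D_{IJ}$ replaced by $\kappa_{IJ}$. In units
of $\alpha_s^2L$ they give $(1-3\eta_{IJ})D_{IJ}^2$, $2\eta_{IJ}D_{IJ}^2$ and
$\kappa_{IJ}D_{IJ}$. A single insertion of the $1/r^2$ potential gives
$-C_AD_{IJ}/2$, since the Fourier transform of $1/r^2$ is $2\pi^2/q$.

\paragraph{Two overlapping pairs.}
Let the first exchange be in $(JK)$ and the last in $(IK)$. The momenta of
$I,J,K$ are $(\vec q_1,\vec q_2,-\vec q_1-\vec q_2)$ at the vertex and
$(\vec q_1,0,-\vec q_1)$ between the exchanges. Each exchange brings one of its
two particles to rest, so $V^\perp$ vanishes on both. Set
$\vec q_1=\sqrt{2m_{IK}}\,\vec k_1$ and $\vec q_2=\sqrt{2m_{JK}}\,\vec k_2$.
With the angle (\ref{theta}), the two kinetic energies are $k_1^2$ and
\[
\E=k_1^2+k_2^2+2s\,\vec k_1\cdot\vec k_2=(\vec k_2+s\vec k_1)^2+c^2k_1^2 .
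\]
A factor $X$ in the double Coulomb graph contributes to $\Delta$ the amount
\begin{equation}
\frac4\pi\,m_Ks\,D_{IK}D_{JK}\,\av{X},\qquad\mbox{where}\quad
\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6}\,\frac{X}{k_1^4\,k_2^2\,\E}
=\av{X}\,\frac{L}{8\pi^3}.
\label{master}
\end{equation}
The $\vec k_2$ integrals follow from
\[
\int\!\frac{d^3k}{(2\pi)^3}\frac{1}{(\vec k+\vec p)^2+\Lambda^2}
=-\frac{\Lambda}{4\pi},\qquad
\int\!\frac{d^3k}{(2\pi)^3}\frac{1}{k^2[(\vec k+\vec p)^2+\Lambda^2]}
=\frac{\arctan(p/\Lambda)}{4\pi p}
\]
and their derivatives with respect to $\Lambda^2$, at $p=sk_1$ and
$\Lambda=ck_1$. We obtain $\av{\E}=0$ and
\begin{equation}
\av{k_1^2}=\frac\theta s,\quad\av{k_2^2}=-c,\quad
\av{k_1^4/\E}=\av{k_1^2k_2^2/\E}=\frac1{2c},\quad
\av{k_2^4/\E}=\frac1{2c}-2c .
\label{table}
\end{equation}
There are three insertions to evaluate. We abbreviate $\xi_I=m_K/m_I$ and
$x_I=\xi_I/(1+\xi_I)$, and likewise for $J$.

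(i) A contact term on the last exchange has $X=(1+\xi_I)k_1^2/(2m_K)$ with
$D_{IK}\to\kappa_{IK}$. On the first it has $X=(1+\xi_J)k_2^2/(2m_K)$ with
$D_{JK}\to\kappa_{JK}$.

(ii) The kinetic correction multiplies each propagator by
$\sum_ne_n^2/(2m_nH_0)$, where $e_n=\vec p_n^{\;2}/(2m_n)$. At the vertex
$e_I=x_Ik_1^2$, $e_J=x_Jk_2^2$ and $e_K=\E-e_I-e_J$. Adding both propagators,
\[
2m_KX=\E+(1+\xi_I-5x_I)k_1^2-2x_Jk_2^2
+\frac{\xi_Ix_Ik_1^4+\xi_Jx_Jk_2^4+2x_Ix_Jk_1^2k_2^2}{\E}.
\]
Now $\xi x=\xi-x$ and $c^2=x_I+x_J-x_Ix_J$, which imply
$\xi_Ix_I+\xi_Jx_J+2x_Ix_J=c^2(\xi_I+\xi_J)$. Then (\ref{table}) gives
$2m_Ks\av{X}=Y_{IJK}$, with
\begin{equation}
Y_{IJK}=\theta\,(1+\xi_I-5x_I)
+sc\,\Big(4x_J+\frac{\xi_I}{2}-\frac{3\xi_J}{2}\Big).
\end{equation}

(iii) The averaged quadratic term of the tree amplitude is
$X=B_{IK}k_1^2+B_{JK}k_2^2+G_{IJK}(\E-k_1^2-k_2^2)$. With
$\nabla_I=\partial/\partial\vec p_I$, and all derivatives taken at threshold,
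\begin{equation}
B_{IK}=\frac{m_{IK}}{3}(\nabla_I-\nabla_K)^2A^{\rm tree},\qquad
G_{IJK}=\frac{m_K}{3}(\nabla_I-\nabla_K)\cdot(\nabla_J-\nabla_K)A^{\rm tree}.
\label{BG}
\end{equation}

\paragraph{Result.}
Collecting all contributions, we find
\begin{align}
\Delta={}&\sum_{I<J}\Big[(1-\eta_{IJ})D_{IJ}+\kappa_{IJ}-\frac{C_A}{2}\Big]
D_{IJ}\,A_0\nonumber\\
&+\frac2\pi\sum_{(I,J,K)}\Big[Y_{IJK}D_{IK}D_{JK}
+\theta(1+\xi_I)\,\kappa_{IK}D_{JK}-sc\,(1+\xi_J)\,D_{IK}\kappa_{JK}\Big]A_0
\nonumber\\
&+\frac4\pi\sum_{(I,J,K)}m_K\,D_{IK}D_{JK}
\Big[\theta\,(B_{IK}-G_{IJK})-sc\,(B_{JK}-G_{IJK})\Big].
\label{Delta}
\end{align}
The last two sums run over ordered triples of distinct particles. For equal
masses $\theta=\pi/6$, $sc=\sqrt3/4$, $Y_{IJK}=\sqrt3/4-\pi/12$ and
$G_{IJK}=B_{IK}+B_{JK}-B_{IJ}$.

The third line describes the mixing of two-derivative operators into the leading
one. It vanishes if the quadratic term of $A$ is proportional to $H_0$, since
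then all $B$ and $G$ are equal. The result therefore does not depend on whether
the energy dependence of the on-shell amplitude is written in terms of $E$ or of
$H_0$. For $N=2$ the only scalar quadratic form is $H_0$, which explains why the
effect is absent in pair production.

As an example, take three quarks of equal mass in a colour singlet of spin
$\frac32$. Then $D_{IJ}=-\frac23$, $\kappa_{IJ}=\frac5{18}$, the third line sums
to zero, and
\begin{equation}
\Delta=\Big(\frac{61}{27}+\frac{22\sqrt3}{9\pi}\Big)A_0 .
\end{equation}
This is the two-loop anomalous dimension of the non-relativistic current for a
triply heavy baryon.

\paragraph{Checks.}
We know of no two-loop threshold amplitude with three heavy coloured particles
with which to compare. Each line of (\ref{Delta}) can, however, be tested
against an independent result.

The first line equals $D^2(1+v_{\rm spin})-C_AD/2$, in the notation
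of~\cite{BCFMS,BPSW}, with $v_{\rm spin}=\kappa/D-\eta$. Without annihilation,
(\ref{kappa}) gives $v_{\rm spin}=0$ and $-\frac23$ for equal-mass fermions in
the spin singlet and triplet. It also gives the unequal-mass squark--squark and
squark--gluino values of~\cite{BPSW}.

For the second line, let one light particle with abelian charge move in the
field of two infinitely heavy charges $Z_1$ and $Z_2$. With $K$ the light
particle, $\theta\to\pi/2$ and $\xi_{I,J}\to0$. The second line then supplies
exactly the cross term that completes $\alpha^2\Delta/A_0$ to $(Z\alpha)^2$ for a
scalar and $\frac12(Z\alpha)^2$ for a fermion, where $Z=Z_1+Z_2$. These are the
exponents of the singular Klein--Gordon and Dirac wave functions,
$r^{-(Z\alpha)^2}$ and $r^{-(Z\alpha)^2/2}$.

For the third line, consider a helium-like atom in atomic units with
$A=\vec p_1\cdot\vec p_2$. Only triples in which $K$ is an electron survive.
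They have $\theta=\pi/4$ and $G=-1$, with $B=-1$ for the electron pair and $B=0$
for the electron--nucleus pair. This gives $\Delta=-2Z(\pi-2)/\pi$. The exact
wave function contains Fock's logarithm~\cite{Fock},
$-\frac{Z(\pi-2)}{3\pi}\,\vec r_1\cdot\vec r_2\ln(r_1^2+r_2^2)$. Acting on it
with $\vec p_1\cdot\vec p_2$ and setting $L=-\frac12\ln(r_1^2+r_2^2)$ gives the
same value. The operator mixing is thus the coloured analogue of that logarithm.
The reading of coalescence behaviour as an operator expansion is due
to~\cite{HJY}.

\section{Threshold enhancements at NNLO for $N$ particles}

We now insert (\ref{w}), (\ref{C1}), (\ref{Q}) and (\ref{g}) into (\ref{fact}).
The free correlator is proportional to $t^{-\nu}$, and $t^{-n}$ is the Laplace
transform of $E^{n-1}/\Gamma(n)$. Differentiating with respect to $n$ shows that
a polynomial $w(\rho)$ multiplying $t^{-n}$ turns into $[w]_n$, defined by
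\begin{gather}
[\rho]_n=2\ell_n,\qquad[\rho^2]_n=4(\ell_n^2-\psi'),\qquad
[\rho^3]_n=8(\ell_n^3-3\psi'\ell_n-\psi''),\\
[\rho^4]_n=16(\ell_n^4-6\psi'\ell_n^2-4\psi''\ell_n+3\psi'^2-\psi'''),\qquad
\ell_n=\ln\frac{2E}{\mu}-\gamma_E-\psi(n).\nonumber
\end{gather}
Here $\psi$ is the digamma function and its derivatives are taken at $n$. Let
$U=\sum_{I<J}\sqrt{m_{IJ}}\,D_{IJ}$ and, with spins summed,
\begin{equation}
\langle O\rangle=\frac{A_0^\dagger OA_0}{A_0^\dagger A_0},\quad
h=\frac{2\,{\rm Re}\,A_0^\dagger A_1}{A_0^\dagger A_0},\quad
h_U=\frac{2\,{\rm Re}\,A_0^\dagger UA_1}{A_0^\dagger A_0},\quad
{\cal N}_\nu=4\pi\sqrt{2\pi}\,\frac{\Gamma(\nu)}{\Gamma(\nu-\frac12)} .
\end{equation}
In each colour channel the NLO correction is
$\sigma^{(1)}=-{\cal N}_\nu\langle U\rangle/\sqrt E+[w_1]_\nu+h$, up to terms
that vanish at threshold. The NNLO correction is
\begin{align}
\sigma^{(2)}={}&\frac{16\pi^3(\nu-1)}{E}\,\langle Q\rangle\nonumber\\
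&-\frac{{\cal N}_\nu}{\sqrt E}\bigg\{\langle U\rangle\,[w_1]_{\nu-\frac12}+h_U
+\sum_{I<J}\sqrt{m_{IJ}}\,\langle D_{IJ}\rangle
\Big[a_1-\beta_0\Big(\ell_{\nu-\frac12}+\ln\frac{4m_{IJ}}{\mu}\Big)\Big]\bigg\}
\nonumber\\
&+[w_2+h\,w_1]_\nu-32\pi^2\,
\frac{{\rm Re}\,A_0^\dagger\Delta}{A_0^\dagger A_0}\,\ln\beta+{\cal O}(1).
\label{final}
\end{align}

For $N=2$ and equal masses one has $\nu=\frac32$, $E=m\beta^2$,
$U=\sqrt{m/2}\,D$ and $Q=\pi mD^2/6$. The first term becomes
$4\pi^4D^2/(3\beta^2)$ and the last becomes
$16\pi^2D\,[C_A-2D(1+v_{\rm spin})]\ln\beta$. Equation (\ref{final}) then
reduces to the formula of~\cite{BFSproc,BCFMS}, supplemented by the annihilation
term of~\cite{BCF}. For four top quarks $\nu=\frac92$. Whenever all masses are
equal, $U=\frac12\sqrt{m/2}\,(C_R-\sum_IC_{R_I})$ is a number and $h_U=hU$.

The process-specific input to (\ref{final}) consists of the tree and one-loop
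amplitudes at threshold and, for three or more coloured heavy particles, the
tree-level derivatives (\ref{BG}). No two-loop amplitude is required.

\end{document}
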